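\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\B{\mathbb{B}}\def\S{\mathbb{S}}
\def\TT{\mathcal{T}}\def\NN{\mathcal{N}}\def\SS{\mathcal{S}}\def\Cp{\mathscr{C}_p}
\def\vg{\bm{g}}\def\vh{\bm{h}}\def\vr{\bm{\chi}}\def\cc{\mathfrak{c}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Universality of Phase Transitions in Corrupted Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the convex recovery of a structured signal in $\R^n$ from $m$ random measurements with structured corruption. Sun, Cui, and Liu located the phase transitions of the constrained and penalized procedures for Gaussian matrices, and asked whether these locations are universal. We prove that they are, for both success and failure, for every matrix with independent standardized sub-Gaussian entries. The regularizers are arbitrary convex functions subject to a weak incoherence condition, and the dimension need only satisfy $\log n=o(m/\log m)$. Counterexamples show that incoherence cannot be omitted and that this range of dimensions is optimal. When $n=O(m)$, slightly more than four moments suffice. The main tool is a version of Gordon's inequality for non-Gaussian matrices whose error is small relative to $\sqrt m$ rather than $\sqrt n$.
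\end{abstract}

\section{Introduction}
In corrupted sensing, one observes
\begin{equation}\label{model}
y=\Phi x^\star+\sqrt m\,v^\star ,
\end{equation}
where $\Phi\in\R^{m\times n}$ is known, and seeks both the signal $x^\star\in\R^n$ and the corruption $v^\star\in\R^m$. Their structures are encoded by convex functions $f$ and $g$. If $g(v^\star)$ or $f(x^\star)$ is known, one may use the constrained procedures
\begin{equation}\label{con}
\begin{aligned}
&\min_{x,v} f(x)\quad\text{s.t. } y=\Phi x+\sqrt m\,v,\quad g(v)\le g(v^\star),\\
&\min_{x,v} g(v)\quad\text{s.t. } y=\Phi x+\sqrt m\,v,\quad f(x)\le f(x^\star).
\end{aligned}
\end{equation}
Otherwise one picks $\lambda>0$ and uses the penalized procedure
\begin{equation}\label{pen}
\min_{x,v} f(x)+\lambda g(v)\quad\text{s.t. } y=\Phi x+\sqrt m\,v .
\end{equation}
A procedure \emph{succeeds} if $(x^\star,v^\star)$ is its only solution, and \emph{fails} if not.

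For Gaussian $\Phi$, Sun, Cui, and Liu \cite{SCL} place the transitions of \eqref{con} and \eqref{pen} at explicit critical points $m=\Cp$ and $m=\Cp(\lambda)$. Their simulations show the same transitions for Bernoulli and other ensembles, and they leave the explanation as an open problem. This suggests two questions.
\begin{center}
\emph{Q1: Do the Gaussian critical points govern non-Gaussian measurements?}\\[2pt]
\emph{Q2: For which structures and dimensions does this stop being true?}
\end{center}

\subsection{Model Assumptions and Contributions}
Fix $\kappa\ge2$. A random array is \emph{admissible} if its entries $\xi$ are independent, with $\E\xi=0$, $\E\xi^2=1$, and $\E e^{\xi^2/\kappa^2}\le2$. The entries need not be symmetric or identically distributed. Unless stated otherwise, $\Phi$ is admissible, $m\ge3$, and $C,c$ are positive constants depending only on $\kappa$. We write
\[
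\ell_d=\max\{1,\log(d/m)\},\qquad \ell=\ell_n .
\]
Our contributions are as follows.
\begin{itemize}
\item We show that $\Cp$ and $\Cp(\lambda)$ remain the critical points whenever
\begin{equation}\label{informal}
(\text{coherence of the signal})+\sqrt\ell\,(\text{coherence of the corruption})+\sqrt{\ell\log m/m}
\end{equation}
is small (Theorems \ref{thm:con} and \ref{thm:pen}). Coherence is defined in Section \ref{sec:pre}. For constrained sparse recovery from sparse corruption, the last term controls the other two at all sparsity levels.
\item We show that no term of \eqref{informal} can be dropped (Proposition \ref{prop:sharp}). In particular, Rademacher matrices can have a different transition once $\log n$ is of order $m/\log m$.
\item We extend both theorems to heavy-tailed entries when $n=O(m)$ (Theorem \ref{thm:heavy}).
\end{itemize}

\subsection{Related Works}
\subsubsection{Related Works in Compressed Sensing}
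The Gaussian theory rests on Gordon's inequality \cite{Gordon} and conic integral geometry \cite{ALMT}. Universality for $\ell_1$ minimization was proved by Bayati, Lelarge, and Montanari \cite{BLM}. The closest work to ours is that of Oymak and Tropp \cite{OT}. For symmetric independent entries, they locate the transition at which the null space meets an arbitrary convex cone, with an error of $o(n)$ measurements. This is informative when the cone is not too small relative to $n$.

Abbasi, Salehi, and Hassibi \cite{ASH} study separable penalties with dependence inside the rows. Han and Shen \cite{HS} compare min-max values for $m\asymp n$, over vectors whose normalized entries are not much larger than $n^{-1/2}$. Sharma \cite{Sharma} gives dimension-free comparisons for expected suprema of canonical processes. Far from the proportional regime, \cite{BOT,AVZ} study the value of a particular random linear program.

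Several of our devices are borrowed. Lindeberg's method with a soft maximum appears in \cite{Chatterjee,OT,HS}. The separate treatment of large coordinates by a union bound is from \cite{OT}. The mixed $\ell_1$--$\ell_2$ normalization in Appendix \ref{app:hit} comes from Montgomery-Smith's study of Rademacher sums \cite{MS}.

\subsubsection{Related Works in Corrupted Sensing}
The Gaussian transition of \eqref{con} goes back to Foygel and Mackey \cite{FM} and Zhang, Liu, and Lei \cite{ZLL}. The former also ask about non-Gaussian measurements. Han and Ren \cite{HR} prove a kinematic formula for Gaussian images of cones. For sub-Gaussian matrices, Chen and Liu \cite{CL} give sufficient conditions up to constant factors.

The applications in \cite{OT} include sparse corruption of an unstructured signal, and demixing with two random matrices. In \eqref{model} the second matrix is deterministic and both structures are general. We will see that universality is then no longer unconditional.

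\subsection{Organization}
Section \ref{sec:pre} collects notation and known tools. Section \ref{sec:main} states the results, and Section \ref{sec:end} lists what remains open. The proofs are in the appendices. They do not use the theorems of \cite{SCL}.

\section{Preliminaries}\label{sec:pre}
We write $\|\cdot\|$ for the Euclidean or operator norm, and $\B,\S$ for the Euclidean unit ball and sphere. The vectors $\vg,\vh$ and the matrix $G$ are standard Gaussian, and $\vr,\vr_1,\vr_2,\dots$ have Rademacher entries. All are independent unless a coupling is specified.

\subsection{Convex Geometry}
For a nonempty convex set $K$, let $\sigma_K(a)=\sup_{b\in K}\langle a,b\rangle$, and let $\Pi_K$ be the projection onto its closure. The tangent cone of $f$ at $x^\star$ is
\[
\TT_f=\{a: f(x^\star+ta)\le f(x^\star)\text{ for some }t>0\}.
\]
Its polar is $\NN_f$, and $\partial f$ is the subdifferential at $x^\star$. The sets $\TT_g,\NN_g,\partial g$ refer to $v^\star$.

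\subsection{Geometric Measures}
The Gaussian width and the Gaussian distance are
\[
\omega(K)=\E\sup_{b\in K}\langle\vg,b\rangle,\qquad \zeta(K)=\E\dist(\vg,K),
\]
with $\omega(\emptyset)=0$. A convex cone $K\subset\R^d$ has statistical dimension $\delta(K)=\E\|\Pi_K\vg\|^2$. Recall that $\|\Pi_K\vg\|=\sigma_{K\cap\B}(\vg)=\dist(\vg,K^\circ)$. By \cite[Propositions 3.1 and 10.2]{ALMT},
\begin{equation}\label{sdim}
\delta(K)+\delta(K^\circ)=d,\qquad
\delta(K)-1\le\omega^2(K\cap\S)\le\omega^2(K\cap\B)\le\delta(K).
\end{equation}

We define the \emph{center} and the \emph{coherence} of a nonempty convex set by
\[
\cc(K)=\E\Pi_K(\vg),\qquad
\mu(K)=\sup_{s>0}\frac{\|\cc(sK)\|_\infty}{\sqrt m+\|\cc(sK)\|}.
\]
Coherence involves only one vector for each dilate. A set of small coherence may contain many sparse vectors; for example, every subspace has coherence zero. For cones, Moreau's decomposition gives $\cc(K^\circ)=-\cc(K)$, so $\mu(K^\circ)=\mu(K)$.

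\subsection{Tools from Gaussian and Sub-Gaussian Analysis}
\begin{fact}[Gordon's inequality \cite{Gordon}]\label{f:gordon}
For nonempty bounded sets $\SS\subset\B\times\R$ and $T\subset\B$, and any vector $z$,
\[
\E\inf_{(a,t)\in\SS}\sup_{b\in T}\,[\langle b,z+Ga\rangle+t]\ge
\E\inf_{(a,t)\in\SS}\sup_{b\in T}\,\big[\langle b,z+\|a\|\vh\rangle-\|b\|\langle\vg,a\rangle+t\big]-1 .
\]
\end{fact}
The final $-1$ pays for removing the usual auxiliary term $\|a\|\|b\|\,N(0,1)$.

\begin{fact}[Concentration \cite{Ledoux}]\label{f:conc}
If $\phi$ is $L$-Lipschitz, then $\operatorname{Var}\phi(\vg)\le L^2$ and $\E e^{\theta(\phi(\vg)-\E\phi(\vg))}\le e^{\theta^2L^2/2}$ for all real $\theta$. Hence the maximum of $N$ such centered variables has mean at most $L\sqrt{2\log N}$. If $\phi$ is also convex, then $\P\{|\phi(\vr)-\E\phi(\vr)|>CL\sqrt t\}\le Ce^{-t}$.
\end{fact}

\begin{fact}[Matrix deviation \cite{LMPV}]\label{f:dev}
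For $U\subset\B$ and $t\ge0$, $\P\{\sup_{x\in U}\|\Phi x\|>C(\sqrt m+\omega(U)+\sqrt t)\}\le e^{-t}$.
\end{fact}

\begin{fact}[Sudakov minoration {\cite[Section 7.4]{V}}]\label{f:sud}
A bounded set $U$ can be covered by $\exp(C\omega^2(U)/s^2)$ balls of radius $s$.
\end{fact}

\section{Main Results}\label{sec:main}
\subsection{Phase Transition of the Constrained Recovery Procedures}
Here $f$ and $g$ are proper convex functions, finite at $x^\star$ and $v^\star$. We start from the standard null space criterion.

\begin{lemma}[Condition for success and failure]\label{lem:con}
Each procedure in \eqref{con} succeeds if and only if $\Phi a+\sqrt m\,b\ne0$ for every nonzero $(a,b)\in\TT_f\times\TT_g$.
\end{lemma}

The critical point of \cite{SCL} is $\Cp=\omega^2(\TT_f\cap\S)+\omega^2(\TT_g\cap\S)$.

\begin{theorem}[Universal transition of the constrained procedures]\label{thm:con}
Let $0<\epsilon\le1$, and suppose that
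\begin{equation}\label{hyp1}
\mu(\TT_f)+\sqrt\ell\,\mu(\TT_g)+\sqrt{\ell\log m/m}\le c\,\epsilon^{21}.
\end{equation}
With probability at least $1-C\exp(-c\epsilon^{40}m/\ell)$, the procedures \eqref{con}
\begin{itemize}
\item succeed if $\Cp\le(1-\epsilon)m$;
\item fail if $\Cp\ge(1+\epsilon)m$.
\end{itemize}
\end{theorem}

\begin{remark}[Relation to existing results]
Theorem \ref{thm:con} removes the Gaussian assumption from \cite[Theorem 1]{SCL}, at the cost of \eqref{hyp1} and a wider window. It also removes the assumption that the tangent cones are closed. Compared with \cite{CL}, it has the exact constant and a converse. Compared with \cite{OT}, it handles two general structures, and its error is $o(m)$ even when $n$ is nearly exponential in $m$. In the corruption-free proportional regime, however, \cite{OT} needs no incoherence.
\end{remark}

\subsubsection{How to evaluate the coherence?}\label{sec:eval}
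Let $f=\|\cdot\|_1$. If $x^\star=0$, then $\mu(\TT_f)=0$. Otherwise $\Pi_{\NN_f}\vg\in t\,\partial f$ for some $t\le\|\vg\|_\infty$, because $\dist(\vg,t\,\partial f)$ increases for larger $t$. Thus
\[
\mu(\TT_f)\le\sqrt{2\log(2n)/m}.
\]
The same argument applies to $g=\|\cdot\|_1$. So the transition for sparse recovery from sparse corruption is universal at all sparsity levels as soon as $\log n=o(m/\log m)$.

More generally, suppose that $\partial f=e+W$ with $W=-W\subset e^\perp$. Consider the orthogonal map that fixes $e$ and negates $e^\perp$. It preserves $\partial f$, the sublevel sets of $\sigma_{\partial f}$, and their dilates, so it fixes their centers. Each such set $K$ therefore satisfies
\begin{equation}\label{decomp}
\mu(K)\le\|e\|_\infty/\|e\|\qquad(\mu(K)=0\text{ if }e=0).
\end{equation}
For a norm at a nonzero point, this includes $\overline{\TT_f}=\{\sigma_{\partial f}\le0\}$. For the nuclear norm at a rank-$r$ matrix $U\Sigma V^T$, we have $e=UV^T$. The bound is then at most $r^{-1/2}$, whatever the singular vectors are.

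\subsection{Phase Transition of the Penalized Recovery Procedure}
Now let $f,g$ be convex and finite near $x^\star,v^\star$, and assume $0\notin\partial g$ as in \cite{SCL}. Put
\[
A=\frac{\sqrt m}{\lambda}\partial f,\qquad B=\partial g,\qquad \alpha=\min_{b\in B}\|b\|,\qquad\beta=\max_{b\in B}\|b\|.
\]

\begin{lemma}[Conditions for success and failure]\label{lem:pen}
The procedure \eqref{pen} succeeds if $\sigma_A(a)+\sigma_B(-\Phi a)>0$ for all $a\ne0$. It fails if this sum is negative for some $a$.
\end{lemma}

Since $\E\dist^2(\vh,U)=m+1-2\omega(U)$ for nonempty $U\subset\S$, the critical point of \cite{SCL} can be written as
\begin{equation}\label{cpl}
\Cp(\lambda)=m+2\inf_{1/\beta\le s\le1/\alpha}\big[\zeta(sA)-\omega(sB\cap\S)\big].
\end{equation}
The width in \eqref{cpl} is at most $\sqrt m$, so the natural scale of $\Cp(\lambda)-m$ is $\sqrt m$.

Let $\mu_f$ be the supremum of $\mu(K)$ over $K=\partial f$ and all nonempty sublevel sets $K$ of $\sigma_{\partial f}$. Define $\mu_g$ likewise.

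\begin{theorem}[Universal transition of the penalized procedure]\label{thm:pen}
Let $0<\epsilon\le1$, and suppose that
\begin{equation}\label{hyp2}
\mu_f+\sqrt\ell\,\mu_g+\sqrt{\ell\log m/m}\le c\,\epsilon^{63}.
\end{equation}
For each $\lambda>0$, with probability at least $1-C\exp(-c\epsilon^{120}m/\ell)$, the procedure \eqref{pen}
\begin{itemize}
\item succeeds if $\Cp(\lambda)\le m-\epsilon\sqrt m$;
\item fails if $\Cp(\lambda')\ge m+\epsilon\sqrt m$ for all $\lambda'\in[\lambda/(1+\epsilon),\lambda]$.
\end{itemize}
\end{theorem}

\begin{remark}[The interval of parameters]
For $t\ge0$ and any nonempty $K$, we have $\dist(\vg,(1+t)K)\ge\dist(\vg,K)-t\|\vg\|$. Hence $\Cp(\lambda/(1+t))\ge\Cp(\lambda)-2t\sqrt n$. When $n=O(m)$, it is therefore enough to check the failure condition at $\lambda'=\lambda$, after changing $\epsilon$ by a constant factor. For larger $n$ this is false, by Proposition \ref{prop:sharp}(e).
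\end{remark}

\begin{remark}[Examples]
By \eqref{decomp}, $\mu_f\le s^{-1/2}$ for the $\ell_1$ norm at a signal with $s$ nonzero entries, and $\mu_f\le r^{-1/2}$ for the nuclear norm at rank $r$. Likewise $\mu_g\le k^{-1/2}$ for the $\ell_1$ norm with $k$ corrupted entries. Both examples of \cite{SCL} are thus universal, for every $\lambda$, when $s$ or $r$ tends to infinity, $k/\ell\to\infty$, and $\log n=o(m/\log m)$.
\end{remark}

\subsection{Sharpness of the Assumptions and Heavy-Tailed Measurements}
\begin{proposition}[Limits of universality]\label{prop:sharp}
In each case below, there are a fixed $\epsilon>0$ and a sequence of problems with $m\to\infty$ and a fixed bounded entry law for which the predicted outcome has probability tending to zero.
\begin{enumerate}
\item[(a)] Theorem \ref{thm:con}, with the last two terms of \eqref{hyp1} tending to zero.
\item[(b)] Theorem \ref{thm:con}, with the first two terms of \eqref{hyp1} tending to zero and $\log n\sim2m/\log m$.
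\item[(c)] Theorem \ref{thm:pen}, with the last two terms of \eqref{hyp2} tending to zero.
\item[(d)] Theorem \ref{thm:pen}, with $\mu_f=0$, $\mu_g\to0$, $\sqrt\ell\,\mu_g\le4$, and $\ell\log m/m\to0$.
\item[(e)] Theorem \ref{thm:pen}, with \eqref{hyp2} satisfied but the failure condition imposed only at $\lambda'=\lambda$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Heavy tails]\label{thm:heavy}
Fix $\epsilon\in(0,1]$, $D\ge1$, $p_0>4$, and $M<\infty$. Let $m\to\infty$ with $n\le Dm$. Let $\Phi$ have independent centered entries of variance one with $\E|\Phi_{ij}|^{p_0}\le M$. If the two coherences in \eqref{hyp1}, respectively \eqref{hyp2}, tend to zero, then the conclusions of Theorem \ref{thm:con}, respectively Theorem \ref{thm:pen}, hold with probability tending to one.
\end{theorem}

\subsection{A Common Intersection Theorem}
Both transitions come from one statement about two convex sets. We apply it to $-\Phi$ for success and to $\Phi^T$ for failure.

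\begin{theorem}[Intersection of convex sets]\label{thm:hit}
Let $\Psi\in\R^{p\times q}$ be admissible, where $(p,q)$ is $(m,n)$ or $(n,m)$. Let $0<\epsilon<1$ and $0<\eta\le c\epsilon$. Let $K\subset\R^p$ and $Q\subset\R^q$ be nonempty closed convex sets such that
\begin{gather}
\zeta(Q)\le\sqrt m/\epsilon,\qquad \omega(K\cap(1-\epsilon)\B)\ge\zeta(Q)+\epsilon\sqrt m,\label{gap}\\
\sqrt{\ell_q}\,\mu(K)+\sqrt{\ell_p}\,\mu(Q)+\sqrt{\ell\log m/m}\le\eta^{21}.\label{hyp3}
\end{gather}
Then, with probability at least $1-C\exp(-\eta^{40}m/(2\ell))$,
\begin{equation}\label{hit}
\sigma_{K\cap\B}(\Psi a)+\sigma_Q(a)>0\qquad\text{for all }a\ne0 .
\end{equation}
Equivalently, $0$ is an interior point of $\Psi^T(K\cap\B)+Q$.
\end{theorem}

\section{Conclusion and Future Directions}\label{sec:end}
The Gaussian critical points of corrupted sensing are universal under weak incoherence, throughout the range $\log n=o(m/\log m)$. Two questions remain.
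\begin{itemize}
\item Width of the transition: our exponents are not optimized, and our windows are much wider than the Gaussian windows of \cite{SCL}. We do not know when the latter are universal.
\item Coherent structures: the transition can then depend on the entry law, and we have no general formula for it.
\end{itemize}

\appendices
\section{Proofs of Lemma \ref{lem:con} and Theorem \ref{thm:con}}
\begin{proof}[Proof of Lemma \ref{lem:con}]
Either procedure fails exactly when a second point satisfies the linear constraint with $f(x)\le f(x^\star)$ and $g(v)\le g(v^\star)$. Its difference from $(x^\star,v^\star)$ is a nonzero null vector in $\TT_f\times\TT_g$. Conversely, by convexity, a short step along such a vector gives such a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:con}]
Write $\delta_f=\delta(\TT_f)$ and $\delta_g=\delta(\TT_g)$, so that $\Cp\le\delta_f+\delta_g\le\Cp+2$. By \eqref{hyp1}, $\epsilon m$ is large. We use Theorem \ref{thm:hit} with $\epsilon/10$ in place of $\epsilon$. For a cone $K$, \eqref{gap} then follows from
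\begin{equation}\label{conegap}
\zeta(Q)\le\sqrt m,\qquad\omega(K\cap\B)\ge\zeta(Q)+\epsilon\sqrt m/3 .
\end{equation}

\textbf{Success case:} Take $\Psi=-\Phi$, $K=\NN_g$, and $Q=\NN_f$. By \eqref{sdim},
\[
\omega(K\cap\B)-\zeta(Q)\ge\sqrt{m-\delta_g-1}-\sqrt{\delta_f}\ge\frac{\epsilon m-3}{2\sqrt m},
\]
so \eqref{conegap} holds. For nonzero $a\in\TT_f$ we have $\sigma_Q(a)=0$, and \eqref{hit} gives $-\Phi a\notin\TT_g$. Lemma \ref{lem:con} gives success.

\textbf{Failure case:} Take $\Psi=\Phi^T$, $K=\overline{\TT_f}$, and $Q=\overline{\TT_g}$. Then $\zeta^2(Q)\le m-\delta_g$ and $\omega^2(K\cap\B)\ge m-\delta_g+\epsilon m-1$, so \eqref{conegap} holds. On the event \eqref{hit}, the cone $\Phi K+Q$ is all of $\R^m$.

Linear maps commute with relative interiors, and a convex set has the same relative interior as its closure \cite[Theorems 6.3 and 6.6]{R}. So $[\Phi,\sqrt mI]$ has a null vector in the relative interior of $\TT_f\times\TT_g$. If this vector is nonzero, we are done. If it is zero, then $\TT_f\times\TT_g$ is a subspace of dimension $\delta_f+\delta_g>m$, which contains a nonzero null vector.
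\end{proof}

\section{Proofs of Lemma \ref{lem:pen} and Theorem \ref{thm:pen}}\label{app:pen}
\begin{proof}[Proof of Lemma \ref{lem:pen}]
Eliminate $v$. The resulting convex objective has directional derivative $\frac{\lambda}{\sqrt m}[\sigma_A(a)+\sigma_B(-\Phi a)]$ at $x^\star$ in the direction $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pen}]
Put $\epsilon_0=\epsilon/3$, $s_*=1/\alpha$, and
\[
d(s)=\zeta(sA),\qquad w(s)=\omega(sB\cap\B),\qquad \bar w(s)=\omega(sB\cap\S).
\]
The function $s\mapsto\dist(\vg,sA)=\max_{a\in\B}[\langle\vg,a\rangle-s\sigma_A(a)]$ is continuous and convex on $[0,\infty)$. The function $s\mapsto\sigma_{sB\cap\B}(\vh)$ is continuous and concave on $[0,s_*]$, because $\{(s,b):s\ge0,\ b\in sB\cap\B\}$ is compact and convex. So $d$ is convex and $w$ is concave.

Let $b_0$ be the shortest point of $sB$, so $\|b_0\|=s/s_*$. Every $b\in sB$ satisfies $\|b-b_0\|^2\le\|b\|^2-\|b_0\|^2$. Hence
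\begin{equation}\label{wbound}
0\le w(s)\le\sqrt{m(1-s^2/s_*^2)} .
\end{equation}

\textbf{Success case:} Choose $s$ with $w(s)\ge\bar w(s)\ge d(s)+\epsilon_0\sqrt m$. By \eqref{wbound}, $d(s)\le\sqrt m$ and $\|b_0\|\le1-\epsilon_0^2/2$. The set $(1-\epsilon_0/2)(sB\cap\B)+(\epsilon_0/2)b_0$ lies in $sB\cap(1-\epsilon_0^3/4)\B$. Its width is at least $d(s)+\epsilon_0\sqrt m/2$. Apply Theorem \ref{thm:hit} with $\Psi=-\Phi$, $K=sB$, $Q=sA$, and parameter $\epsilon_0^3/4$. Lemma \ref{lem:pen} gives success.

\textbf{Failure case:} The hypothesis and $\bar w\ge0$ give
\begin{equation}\label{failhyp}
d\ge\bar w+\epsilon_0\sqrt m\ \text{ on }[1/\beta,s_*],\qquad d\ge\epsilon_0\sqrt m\ \text{ on }[1/\beta,(1+\epsilon)s_*].
\end{equation}

\textbf{Step 1: Pass from spheres to balls.} Fix $0<s\le s_*$. Let $T=sB\cap\B$ and $\theta_j=(\|b_0\|^2+j/m)^{1/2}$ for $j\ge0$. If $b\in T$ and $\theta_j\le\|b\|<\theta_{j+1}$, let $b'$ be the point of norm $\theta_j$ on the segment $[b_0,b]$. Then $\langle b',b-b'\rangle\ge0$, so $\|b-b'\|^2\le1/m$. At most $m+1$ values of $j$ occur. Fact \ref{f:conc} therefore gives
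\[
w(s)\le\max_j\theta_j\bar w(s/\theta_j)+C\sqrt{\log m},
\]
where the maximum is over those $j$ with $T\cap\theta_j\S\ne\emptyset$.

By \eqref{failhyp} and $\bar w\le\sqrt m$, we have $(1+\epsilon_0)\bar w\le d$. Also $\theta d(s/\theta)=\E\dist(\theta\vg,sA)\le d(s)$ for $0<\theta\le1$, since the middle expression is convex and even in $\theta$. As $m$ is large by \eqref{hyp2},
\begin{equation}\label{ball}
w(s)\le(1-\epsilon_0/2)\,d(s)+\epsilon_1\sqrt m\quad\text{on }[0,s_*],\qquad\epsilon_1:=\epsilon_0^3/32 .
\end{equation}

\textbf{Step 2: The case of small $d$.} Suppose that $d(s_0)<\epsilon_0^2\sqrt m/8$ for some $s_0\in[0,s_*]$. Then $s_0<1/\beta$ by \eqref{failhyp}. Let $a_0=\Pi_A(0)$. Since $s_0A+(1/\beta-s_0)a_0\subset A/\beta$, we have $d(1/\beta)\le d(s_0)+\|a_0\|/\beta$. Together with \eqref{failhyp} and \eqref{ball}, this gives
\[
\omega(B/\beta)=w(1/\beta)\le\|a_0\|/\beta-\epsilon_0^2\sqrt m/4 .
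\]
In particular $a_0\ne0$. The unit vector $a=-a_0/\|a_0\|$ has $\sigma_A(a)=-\|a_0\|$. It also has $\|a\|_\infty\le\mu_f$, because $\cc(sA)/s\to a_0$ as $s\to\infty$.

We use the mean central limit theorem \cite{Goldstein}. It says that a unit-variance sum of independent centered variables is within $L^1$-Wasserstein distance $\Gamma$ of $N(0,1)$, where $\Gamma$ is the sum of their third absolute moments. We may therefore couple $X=-\Phi a$ with $\vh$, independently across coordinates, so that $\E|X_i-h_i|\le C\mu_f$. H\"older's inequality gives $\E|X_i-h_i|^2\le C\mu_f^{2/3}$. The differences are sub-Gaussian, so Bernstein's inequality gives $\|X-\vh\|\le\epsilon_0^2\sqrt m/16$ with probability at least $1-Ce^{-c\epsilon^8m}$. Applying Fact \ref{f:conc} to $\sigma_{B/\beta}(\vh)$, we obtain with a probability of the same form
\begin{equation}\label{degenerate}
\sigma_A(a)+\sigma_B(-\Phi a)\le-\beta\epsilon_0^2\sqrt m/8 .
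\end{equation}
The procedure then fails.

\textbf{Step 3: Separate $d$ from $w$ by a line.} In the remaining case, \eqref{ball} gives $d\ge w+\epsilon_1\sqrt m$ on $[0,s_*]$. Put $R=1/\epsilon_1$. We claim that there are $\gamma\in\R$ and $\gamma_0\le2R\sqrt m$ with
\begin{equation}\label{line}
w(s)\le\gamma_0+\gamma s\ \text{ on }[0,s_*],\qquad d(s)\ge\gamma_0+\gamma s+\epsilon_1\sqrt m/2\ \text{ on }[0,\infty).
\end{equation}
Convex separation gives such a line with the larger gap $\epsilon_1\sqrt m$, but no bound on $\gamma_0$. Let $\gamma'=-R\sqrt m/s_*$. If $\gamma\ge\gamma'$, lower $\gamma_0$ to $\max_s[w(s)-\gamma s]\le2R\sqrt m$.

If $\gamma<\gamma'$, use instead the slope $\gamma'$ and the intercept $\sqrt{m(1+R^2)}\le R\sqrt m+\epsilon_1\sqrt m/2$. The first inequality in \eqref{line} follows from \eqref{wbound} and Cauchy--Schwarz. For the second, it suffices to show that $d(s)+\gamma'(s_*-s)\ge\epsilon_1\sqrt m$. There are three ranges.
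\begin{itemize}
\item For $s\le s_*$, the original line gives $d(s)\ge\epsilon_1\sqrt m-\gamma(s_*-s)$, because it is nonnegative at $s_*$.
\item For $s_*\le s\le(1+\epsilon)s_*$, use \eqref{failhyp}.
\item For larger $s$, we have $\gamma'(s_*-s)\ge R\epsilon\sqrt m$.
\end{itemize}

\textbf{Step 4: Complete the proof.} Let $K_0=\{\sigma_A\le-\gamma\}$ and $Q_0=\{\sigma_B\le\gamma\}$. Since $0\notin B$, the constraint defining $Q_0$ is strictly feasible. The minimax theorem and Lagrange duality give
\[
\sup_{a\in K_0\cap\B}\langle\vg,a\rangle=\inf_{s\ge0}[\dist(\vg,sA)-\gamma s],\qquad
\dist(\vh,Q_0)=\max_{0\le s\le s_*}[\sigma_{sB\cap\B}(\vh)-\gamma s].
\]
By Lemma \ref{lem:exchange} and \eqref{line}, the first quantity has mean at least $\gamma_0+\epsilon_1\sqrt m/2-22$, so $K_0\cap\B\neq\emptyset$. Likewise $\zeta(Q_0)\le\gamma_0+22$.

Put $\epsilon_2=\epsilon_1/8$, $K=(1-\epsilon_2)K_0$, and $Q=(1-\epsilon_2)Q_0$. Then $\zeta(Q)\le(1-\epsilon_2)\zeta(Q_0)+\epsilon_2\sqrt m$, so \eqref{gap} holds with parameter $\epsilon_2$. By Theorem \ref{thm:hit} with $\Psi=\Phi^T$, the set $\Phi K+Q$ contains a neighborhood of $0$ with the required probability. On this event, $\Phi a+z=t\,\Pi_B(0)$ for some $a\in K$, $z\in Q$, and $t>0$. Hence
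\[
\sigma_A(a)+\sigma_B(-\Phi a)\le\sigma_A(a)+\sigma_B(z)-t\alpha^2<0,
\]
and Lemma \ref{lem:pen} gives failure.
\end{proof}

\section{Gordon's Inequality for Admissible Matrices}
In this appendix $0<\eta\le c$. We first prove an exchange estimate. A fine net in $\R^n$ would be too large, so we smooth in that space by Gaussian convolution and bound the derivatives by the Gaussian width.

\begin{lemma}\label{lem:lind}
Let $\mathcal I=\mathcal I_1\times\mathcal I_2$ satisfy $\log|\mathcal I|\le\eta^{-7}m$. For $\iota\in\mathcal I$ and $Z\in\R^{m\times n}$, let $X_\iota(Z)$ be the supremum or the infimum of
\[
\textstyle\sum_{i,j}M^\iota_{ij}Z_{ij}x_j+t
\]
over a nonempty bounded set of pairs $(x,t)$. Suppose that its vectors $x$ form a set $U_\iota\subset\B$ with $\omega(U_\iota)\le\sqrt m/\eta$. Suppose also that, for all $i,j$ and $x\in U_\iota$,
\[
\textstyle\sum_{i'}(M^\iota_{i'j})^2\le1,\qquad|M^\iota_{ij}|\le\eta^{17}/\sqrt\ell,\qquad|M^\iota_{ij}x_j|\le\vartheta:=\eta^{17}/\sqrt m .
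\]
Then $V=\min_{\iota_1}\max_{\iota_2}X_\iota$ satisfies $\P\{V(\Phi)\le\E V(G)-C\eta\sqrt m\}\le e^{-\eta^2m}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Smooth each $X_\iota$.} Drop the index $\iota$. Up to signs, $X(Z)=\phi(y)$, where $y_j=\sum_iM_{ij}Z_{ij}$ and $\phi(y)=\sup[\langle y,x\rangle+t]$ is convex. Replace $\phi(y)$ by $\E\phi(y+\eta^2\vg)$, and call the result $\tilde X$. Then $|\tilde X-X|\le\eta^2\omega(U)\le\eta\sqrt m$.

Fix $Z$, and let $x=\nabla\phi(y+\eta^2\vg)$. This vector lies in the closed convex hull of $U$. Its coordinate $x_j$ is a bounded nondecreasing function of $g_j$. Let $\pi_j$ be the Stieltjes measure of this function, averaged over the other coordinates of $\vg$. With $\varphi$ the standard normal density, put
\[
D_j=\int e^{u^2/(8\ell)}\varphi(u)\,d\pi_j(u).
\]
Bound the exponential by $e+(e^{u^2/(8\ell)}-e)_+$ and integrate by parts. This gives
\[
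D_j\le e\E[x_jg_j]+\E\big[|x_jg_j|e^{g_j^2/(8\ell)}1_{\{g_j^2>8\ell\}}\big].
\]
We have $\E[g_j^2e^{g_j^2/(4\ell)}1_{\{g_j^2>8\ell\}}]\le e^{-\ell}\E[g_j^2e^{3g_j^2/8}]\le Cm/n$. By Cauchy--Schwarz and $\|x\|\le1$,
\begin{equation}\label{sumD}
\textstyle\sum_jD_j\le e\,\omega(U)+C\sqrt m\le C\sqrt m/\eta .
\end{equation}

Adding $v$ to $Z_{ij}$ amounts to shifting $g_j$ by $s=M_{ij}v/\eta^2$, and $\ell s^2\le\eta^{30}v^2$. Up to signs, the first three derivatives of $\tilde X$ in $v$ are
\[
M_{ij}\E[x_je^{sg_j-s^2/2}],\qquad\frac{M_{ij}^2}{\eta^2}\int\varphi(u-s)\,d\pi_j(u),\qquad\frac{M_{ij}^3}{\eta^4}\int(u-s)\varphi(u-s)\,d\pi_j(u).
\]
Now $\varphi(u-s)\le\varphi(u)e^{u^2/(16\ell)+4\ell s^2}$ and $|u-s|\le C\sqrt\ell\,e^{u^2/(16\ell)+\ell s^2}$. Hence $|\tilde X'|\le\vartheta$, and
\begin{equation}\label{derivs}
\tilde X'^2\le M_{ij}^2e^{s^2}\E x_j^2,\qquad
|\tilde X''|\le M_{ij}^2e^{5\ell s^2}\eta^{-2}D_j,\qquad
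|\tilde X'''|\le CM_{ij}^2e^{5\ell s^2}\eta^{13}D_j .
\end{equation}
Here $x$ and $D_j$ refer to the unshifted matrix.

\textbf{Step 2: Smooth the minimum and maximum.} Let $\Lambda=\eta^{-8}\sqrt m$ and $\theta=\eta\sqrt m$. Define
\[
Y_{\iota_1}=\frac1\Lambda\log\sum_{\iota_2}e^{\Lambda\tilde X_\iota},\qquad F=-\frac1\Lambda\log\sum_{\iota_1}e^{-\Lambda Y_{\iota_1}},\qquad H=e^{-\theta F}.
\]
Then $|F-V|\le2\eta\sqrt m$. Put $W_\iota=\tilde X_\iota-2Y_{\iota_1}+F$. The numbers $e^{\Lambda W_\iota}$ are probability weights on $\mathcal I$; write $\langle\cdot\rangle$ for the corresponding average. Differentiating in one entry gives $F'=\langle\tilde X'\rangle$ and
\begin{align*}
F''&=\langle\tilde X''\rangle+\Lambda\langle\tilde X'W'\rangle,\\
F'''&=\langle\tilde X'''\rangle+2\Lambda\langle\tilde X''W'\rangle+\Lambda\langle\tilde X'W''\rangle+\Lambda^2\langle\tilde X'W'^2\rangle .
\end{align*}
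Given $\iota_1$, $Y'$ is the conditional mean of $\tilde X'$. Similarly, $Y''$ is the conditional mean of $\tilde X''$ plus $\Lambda$ times the conditional variance of $\tilde X'$. It follows that $|W'|\le4\vartheta$, $\langle W'^2\rangle\le16\langle\tilde X'^2\rangle$, and $\langle|W''|\rangle\le C\langle|\tilde X''|+\Lambda\tilde X'^2\rangle$. Since $\theta\le\Lambda$,
\[
|H'''|\le C\theta H\big\langle|\tilde X'''|+\Lambda\vartheta|\tilde X''|+\Lambda^2\vartheta\tilde X'^2\big\rangle,\qquad\Lambda\vartheta=\eta^9,\quad\Lambda^2\vartheta=\eta\sqrt m .
\]
A shift by $v$ changes the product of $H$ and any weight by a factor of at most $e^{5\eta^9|v|}$. Let $E_{ij}$ be the matrix unit. By \eqref{derivs},
\begin{equation}\label{third}
|\partial_{ij}^3H(Z+vE_{ij})|\le C\theta e^{\eta v^2}H(Z)R_{ij}(Z),\qquad
R_{ij}=\big\langle M_{ij}^2(\eta^7D_j+\eta\sqrt m\,\E x_j^2)\big\rangle .
\end{equation}
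By \eqref{sumD}, $\sum_{i,j}R_{ij}(Z)\le C\eta\sqrt m$ for every $Z$.

\textbf{Step 3: Interpolate.} For $0\le t\le1$, let each entry of $Z$ independently equal $\Phi_{ij}$ with probability $t$ and $G_{ij}$ otherwise. Then $\frac{d}{dt}\E H(Z)=\sum_{i,j}\E\Delta_{ij}$. Here $\Delta_{ij}$ is the difference between the averages of $H$ over the two laws of entry $(i,j)$, with the other entries fixed.

Expand to second order around the value $0$ of this entry. The first two moments cancel. Whenever $|Z_{ij}|\le2$, \eqref{third} bounds the remainder and gives $|\Delta_{ij}|\le C\theta H(Z)R_{ij}(Z)$, because $\E|\xi|^3e^{\eta(|\xi|+2)^2}\le C$ for both laws. The event $|Z_{ij}|\le2$ has probability at least $3/4$ and is independent of $\Delta_{ij}$. Thus $\E|\Delta_{ij}|\le C\theta\E[HR_{ij}]$. Summing,
\[
\Big|\frac d{dt}\E H(Z)\Big|\le C\eta^2m\,\E H(Z).
\]
Finally, $V$ is $1$-Lipschitz in the Frobenius norm. Integrating in $t$ and using Fact \ref{f:conc}, we obtain $\E e^{-\theta V(\Phi)}\le\exp(-\theta\E V(G)+C\eta^2m)$. Markov's inequality completes the proof.
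\end{proof}

\begin{lemma}\label{lem:gordon}
Let $\Psi$ be as in Theorem \ref{thm:hit}. Let $T\subset r\B\subset\R^p$ be nonempty, compact, and convex, where $r\le1$. Let $\SS$ be a nonempty bounded set of pairs $(a,t)$ whose vectors $a$ form a set $S\subset\B\subset\R^q$. Suppose that $\omega(S),\omega(T)\le\sqrt m/\eta$ and that, for some $\rho\ge0$,
\[
\big|\|a\|-\rho\big|\le\eta^2,\qquad\|a\|_\infty\le\eta^{19}/\sqrt{\ell_p},\qquad\|b\|_\infty\le\eta^{19}/\sqrt{\ell_q}\qquad(a\in S,\ b\in T).
\]
Then for each $z\in\R^p$, with probability at least $1-Ce^{-\eta^2m}$,
\begin{equation}\label{gordon}
\inf_{\SS}[\sigma_T(z+\Psi a)+t]\ge\E\sigma_T(z+\rho\vh)+\E\inf_{\SS}[t-r\langle\vg,a\rangle]-C\eta\sqrt m .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\eta^2m\ge1$, that $\Psi$ is $\Phi$ or $\Phi^T$, and, by monotone approximation, that $\SS$ is finite. Among $a$ and $b$, call the one in the signal space $x$ and the one in the measurement space $y$. In both cases the bilinear term is $\langle y,\Phi x\rangle$, with $\|x\|_\infty\le\eta^{19}$ and $\|y\|_\infty\le\eta^{19}/\sqrt\ell$.

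\textbf{Step 1: Remove a small block.} Let
\[
I(y)=\{i:|y_i|>\eta^{-2}/\sqrt m\},\qquad J(x)=\{j:|x_j|>\eta^{-2}\sqrt{\ell/m}\}.
\]
Then $|I|\le\eta^4m$ and $|J|\le\eta^4m/\ell$. Outside $I\times J$ we have $|y_ix_j|\le\eta^{17}/\sqrt m$.

A $d$-element set has at most $(ed/k)^k$ subsets of size at most $k$, for real $0<k\le d$. Since $\max\{m,n\}\le me^\ell$, there are at most $e^{\eta^2m}$ possible sets of each kind. Put
\[
\Xi(Z)=2\eta^2\sup_x\|Zx\|+\max_{I,J}\|Z_{IJ}\|.
\]
Apply Fact \ref{f:dev} to $Z$ and to each block. For admissible $Z$, a union bound gives
\begin{equation}\label{Xi}
\P\{\Xi(Z)>C(\eta\sqrt m+\sqrt u)\}\le2e^{-u}\qquad(u\ge0).
\end{equation}

\textbf{Step 2: Reduce to Lemma \ref{lem:lind}.} Cover the unit ball of $\R^m$ by at most $(3/\eta^2)^m$ closed balls of radius $\eta^2$.

If $\Psi=\Phi^T$, let $P(Z)=\min_\SS\max_T[\langle b,z+Z^Ta\rangle+t]$. For each ball that meets $S$, keep one pair with $a$ in that ball and $t$ minimal. Index these pairs by $\iota_1$. Let $\iota_2$ index the parts of $T$ on which $J(b)$ is constant.

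If $\Psi=\Phi$, partition $\SS$ into cells $\SS_{\iota_1}$ on which $J(a)$ is constant and the vectors $a$ have diameter at most $2\eta^2$. By Fact \ref{f:sud}, $\exp(C\eta^{-6}m)$ cells suffice. Let
\[
P(Z)=\min_{\iota_1}\max_{b\in T}\min_{(a,t)\in\SS_{\iota_1}}[\langle b,z+Za\rangle+t].
\]
For each ball that meets $T$, keep one point of $T$ in it with $\langle b,z\rangle$ maximal. Index these points by $\iota_2$.

In both cases $P(\Phi)$ is at most the left side of \eqref{gordon}, and each $\iota$ fixes $y$ and $J$. Restrict to the kept points and delete the block, that is, use $M^\iota_{ij}=y_i1\{(i,j)\notin I(y)\times J\}$. This produces a function $V$ as in Lemma \ref{lem:lind}, with $|P-V|\le\Xi$. By that lemma and \eqref{Xi}, $P(\Phi)\ge\E P(G)-C\eta\sqrt m$ with the required probability.

\textbf{Step 3: Bound the Gaussian value.} If $\Psi=\Phi$, replace each cell by its convex hull. By the minimax theorem, $P$ is then an ordinary min-max over the union of these hulls. On this union $|\|a\|-\rho|\le3\eta^2$, and infima of linear functions of $(a,t)$ are unchanged.

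In either case, apply Fact \ref{f:gordon}, and insert a maximizer $b(\vh)\in T$ of $\langle b,z+\rho\vh\rangle$. This gives
\[
\E P(G)\ge\E\sigma_T(z+\rho\vh)+\E\inf_\SS\big[t-\|b(\vh)\|\langle\vg,a\rangle\big]-3\eta^2\E\sup_T|\langle\vh,b\rangle|-1 .
\]
The last expectation is at most $2\omega(T)+1$. The function $s\mapsto\E\inf_\SS[t-s\langle\vg,a\rangle]$ is concave and even, so replacing $\|b(\vh)\|$ by $r$ can only decrease it.
\end{proof}

\section{Proof of Theorem \ref{thm:hit}}\label{app:hit}
\begin{proof}
We may assume $n\ge m$. Otherwise add Gaussian entries to $\Psi$, and pad the set in $\R^n$ to $K\times\{0\}$ or $Q\times\R^{m-n}$. Put
\[
r=1-\epsilon/2,\qquad k=\lceil\eta^{-38}\ell_p\rceil,\qquad t_0=\eta^2m/k,\qquad\tau=\tfrac12\min_{i,j}\E|\Psi_{ij}|.
\]
H\"older's inequality gives $c\le\tau\le1/2$. Both $\ell_q\log(2p)$ and $\ell_p\log(3qm^3)$ are at most $C\ell\log m$. So \eqref{hyp3} implies
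\begin{equation}\label{sizes}
m\ge\eta^{-42},\qquad k\le m,\qquad k\log(3qm^3)\le C\eta^4m,\qquad t_0\ge\log(3qm^3).
\end{equation}
Since $t_0\ge\eta^{40}m/(2\ell)$, it suffices to bound the exceptional probability by $Ce^{-t_0}$.

\textbf{Step 1: Find a subset of $K$ with small entries.} Let
\[
T_0=K\cap(1-\epsilon)\B,\qquad T_1=\{b\in K\cap r\B:\|b\|_\infty\le\eta^{19}/\sqrt{\ell_q}\}.
\]
The point $b_s=\Pi_K(\vh/s)$ maximizes $\langle\vh,b\rangle-s\|b\|^2/2$ over $K$. It is $1/s$-Lipschitz in $\vh$, and its mean is $\cc(sK)/s$. The function $\E\|b_s\|$ is continuous, and tends to $\dist(0,K)\le1-\epsilon$ as $s\to\infty$.

Take $s=\eta\sqrt m$ if $\E\|b_s\|\le1-3\epsilon/4$ there. Otherwise take $s>\eta\sqrt m$ with $\E\|b_s\|=1-3\epsilon/4$. By Fact \ref{f:conc} and \eqref{hyp3},
\[
\E\|b_s\|_\infty\le\frac{2\mu(K)}\eta+\frac{\sqrt{2\log(2p)}}{\eta\sqrt m}\le\frac{C\eta^{20}}{\sqrt{\ell_q}},\qquad\operatorname{Var}\|b_s\|\le\eta^{40}.
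\]
So with probability at least $3/4$ we have $b_s\in T_1$ and, for the second choice of $s$, also $\|b_s\|\ge1-\epsilon$. On this event,
\[
\sigma_{T_1}(\vh)-\sigma_{T_0}(\vh)\ge\frac s2\big(\|b_s\|^2-(1-\epsilon)^2\big)\ge-\frac{\eta\sqrt m}2 .
\]
The left side has variance at most $4$, so $\omega(T_1)\ge\omega(T_0)-\eta\sqrt m$. Contracting $T_1$ toward one of its points gives a compact convex set $T\subset T_1$ with
\begin{equation}\label{w}
w:=\omega(T)=\zeta(Q)+\epsilon\sqrt m/2\le\sqrt m/\eta .
\end{equation}

\textbf{Step 2: Treat sparse vectors.} Let $\mathcal U$ consist of all $u\in m^{-2}\mathbb Z^q$ with at most $k$ nonzero entries and $\|u\|_1\le\sqrt k$. We claim that, with probability at least $1-Ce^{-t_0}$,
\begin{equation}\label{sparse}
\sigma_T(\Psi u)\ge\tau w\|u\|_1/\sqrt k-C\eta\sqrt m\qquad\text{for all }u\in\mathcal U .
\end{equation}
Order the entries of $u$ by magnitude, breaking ties by index, and let $u_1^*\ge\dots\ge u_k^*$ be the first $k$ magnitudes. Let $u^{(j)}$ retain the $j$ largest entries. Let $\bar u_j$ be the average of $u^*_{j+1},\dots,u_k^*$, with $\bar u_k=0$. Define
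\[
Y_j=\E_{\vr}\sigma_T\Big(\Psi u^{(j)}+\tau\bar u_j\sum_{j<i\le k}\vr_i\Big),\qquad\text{so that}\quad Y_k=\sigma_T(\Psi u).
\]

For $l\ge0$ with $2^l\le k$, put $j=2^l-1$ and $j'=\min\{2^{l+1}-1,k\}$. Condition on the columns used by $u^{(j)}$. Then $Y_{j'}$ is a convex function of the next $j'-j$ columns, with Lipschitz constant at most $2^{l/2}u^*_{2^l}$. If these columns are replaced by independent copies of $\tau\vr$, its mean is at least $Y_j$. Indeed, that mean is a convex symmetric function of the coefficients of $\vr_{j+1},\dots,\vr_k$, so averaging their magnitudes can only decrease it. Lemma \ref{lem:lower} now gives
\[
\P\{Y_{j'}<Y_j-C2^lu^*_{2^l}\sqrt{t_0}\}\le Ce^{-3\cdot2^lt_0}.
\]
This event depends on $u$ only through $u^{(j')}$ and $\|u\|_1$. These take at most $(3qm^3)^{j'+1}\le e^{2^{l+1}t_0}$ values. Take a union bound, sum over $l$, and use $\sum_l2^lu^*_{2^l}\le2\|u\|_1$. With probability at least $1-Ce^{-t_0}$, for all $u\in\mathcal U$,
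\[
\sigma_T(\Psi u)\ge Y_0-C\sqrt{kt_0}=\frac{\tau\|u\|_1}{\sqrt k}\E\sigma_T\Big(\frac{\vr_1+\dots+\vr_k}{\sqrt k}\Big)-C\eta\sqrt m .
\]
Apply Lemma \ref{lem:gordon} to a Rademacher matrix, $z=0$, and a single vector with $k$ entries equal to $k^{-1/2}$. Together with Fact \ref{f:conc}, it shows that the last expectation is at least $w-C\eta\sqrt m$. This proves \eqref{sparse}.

Let $\bar b\in T$ be the mean of a maximizer of $\langle\vh,b\rangle$ over $T$. With probability at least $1-Ce^{-t_0}$, we also have
\begin{equation}\label{aux}
\|\Psi^T\bar b\|_\infty\le C\sqrt{t_0},\qquad\sup_{b\in T}\|\Psi^Tb\|_\infty\le C\sqrt m/\eta .
\end{equation}
The first bound is a union of $q$ sub-Gaussian tails. For the second, apply Fact \ref{f:dev} to the set $T$ if $q=m$, and to each column if $p=m$.

\textbf{Step 3: Treat the set $Q$.} Write $a=a^\sharp+a^\flat$, where $a^\sharp$ retains the $k$ largest entries. By homogeneity, it suffices to prove \eqref{hit} when
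\begin{equation}\label{normal}
\max\big\{\|a^\sharp\|_1/\sqrt k,\ \|a^\flat\|,\ \sigma_Q(a)/\sqrt m\big\}=1 .
\end{equation}
For such vectors, $\|a^\flat\|_\infty\le k^{-1/2}\le\eta^{19}/\sqrt{\ell_p}$.

Round $a^\sharp$ toward zero to $u\in\mathcal U$, so that $\|u-a^\sharp\|_1\le1/m$. Round $\|a^\flat\|$ up to $\rho\in\eta^2\mathbb Z$. Group the vectors into classes according to the index set of $a^\sharp$, the values of $u$ and $\rho$, and the indicator $e_a=1\{\sigma_Q(a)=\sqrt m\}$. By \eqref{sizes}, there are at most $\exp(C\eta^4m)$ classes.

Since $\|\cc(Q)\|=\|\E(\vg-\Pi_Q\vg)\|\le\zeta(Q)$, Fact \ref{f:conc} and \eqref{hyp3} give
\[
\sqrt k\,\E\|\Pi_Q\vg\|_\infty\le\sqrt k\big(2\mu(Q)\sqrt m/\epsilon+\sqrt{2\log(2q)}\big)\le C\eta^2\sqrt m/\epsilon\le\eta\sqrt m .
\]
From $\sigma_Q(a)\ge\langle\Pi_Q\vg,a\rangle$ we get
\[
\langle\vg,a^\flat\rangle-\sigma_Q(a)\le\rho\dist(\vg,Q)+\sqrt k\,\|\Pi_Q\vg\|_\infty .
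\]
Hence, over any one class,
\begin{equation}\label{class}
\E\sup_a[\langle\vg,a^\flat\rangle-\sigma_Q(a)]\le\rho\zeta(Q)+\eta\sqrt m .
\end{equation}
Since $\sigma_Q(a)\le\sqrt m$, the vectors $a^\flat$ of a class have width at most $4\sqrt m/\epsilon\le\sqrt m/\eta$. Also, \eqref{class} gives $\sigma_Q(a)\ge-\rho\zeta(Q)-\eta\sqrt m$ for each $a$. Splitting $\sigma_Q=(1-r)\sigma_Q+r\sigma_Q$, we conclude that
\begin{equation}\label{Qpart}
\E\inf_a[\sigma_Q(a)-r\langle\vg,a^\flat\rangle]\ge-\rho\zeta(Q)+e_a\,\epsilon\sqrt m/2-\eta\sqrt m .
\end{equation}

\textbf{Step 4: Complete the proof.} For each class, condition on the columns indexed by $a^\sharp$. The vectors $a^\flat$ do not use these columns. So Lemma \ref{lem:gordon} applies with $z=\Psi u$ and $\SS=\{(a^\flat,\sigma_Q(a))\}$. It holds for all classes at once, except with probability $Ce^{-\eta^2m/2}$.

By Jensen's inequality and the definition of $\bar b$,
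\[
\E_{\vh}\sigma_T(\Psi u+\rho\vh)\ge\max\{\sigma_T(\Psi u),\ \rho w+\langle\bar b,\Psi u\rangle\}.
\]
By \eqref{aux}, both $|\langle\bar b,\Psi u\rangle|$ and the cost of replacing $u$ by $a^\sharp$ are at most $C\eta\sqrt m$. With \eqref{Qpart}, every $a$ in \eqref{normal} therefore satisfies
\begin{equation}\label{final}
\sigma_T(\Psi a)+\sigma_Q(a)\ge\max\{\sigma_T(\Psi u),\rho w\}-\rho\zeta(Q)+e_a\,\epsilon\sqrt m/2-C\eta\sqrt m .
\end{equation}
If $e_a=1$, the right side is at least $\epsilon\sqrt m/2-C\eta\sqrt m$. Otherwise $\rho\ge1$ or $\|a^\sharp\|_1=\sqrt k$. By \eqref{sparse}, the maximum is then at least $\max\{\rho,\tau\}w-C\eta\sqrt m$. So the right side is at least $\tau(w-\zeta(Q))-C\eta\sqrt m$. In all cases, \eqref{w} and $\eta\le c\epsilon$ give
\begin{equation}\label{margin}
\sigma_T(\Psi a)+\sigma_Q(a)\ge\tau\epsilon\sqrt m/4 .
\end{equation}
Since $T\subset K\cap\B$, this proves \eqref{hit}. The equivalent form follows from the supporting hyperplane theorem.
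\end{proof}

\section{Proofs of Proposition \ref{prop:sharp} and Theorem \ref{thm:heavy}}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Every closed convex cone $K$ is the tangent cone of $\dist(\cdot,K)$ at $0$, so in (a) and (b) we only specify cones. In (b)--(e) the entries are Rademacher. In (c)--(e) the coherence bounds come from \eqref{decomp}.

(a) Let the entries equal $3$ or $-1/3$, with probabilities $0.1$ and $0.9$. Take
\[
\TT_f=\{(t,x)\in\R\times\R^{m^2}:\|x\|\le t/(2\sqrt m)\},\qquad\TT_g=-\R_+^m .
\]
Then $\Cp\le(3/4+o(1))m$, and $\mu(\TT_g)\le m^{-1/2}$ by symmetry. Write $\Phi=[\phi,\Phi_2]$. The negative part $\phi_-$ has norm at most $\sqrt m/3$. With probability tending to one, the least singular value of $\Phi_2$ is $(1-o(1))m$ \cite[Theorem 4.6.1]{V}. Then $\Phi_2x=\phi_-$ for some $(1,x)\in\TT_f$. As $\phi+\phi_-\ge0$, the procedures fail.

(b) Let $L=\sqrt{\log m}$, $N=\lceil e^{2m/\log m}\rceil$, and $u=m^{-1/2}(1,\dots,1)\in\R^m$. Take
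\[
\TT_f=\{(tu,x)\in\R^m\times\R^N:\|x\|_1\le Lt\},\qquad\TT_g=\{0\}.
\]
By symmetry, $\mu(\TT_f)\le m^{-1/2}$. Split the last $N$ coordinates into $j=\lceil L^2\rceil$ nearly equal blocks. In each block, let $x$ put mass $L/j$ where $\vg$ is largest. Then $(u,x)\in\TT_f$ has constant norm at most $\sqrt2$, so
\[
\Cp\ge(1-o(1))L^2\log N=(2-o(1))m .
\]
Write $\Phi=[\Phi_1,\Phi_2]$. The events $|(\Phi_1u)_i|>L$ are independent, and by binomial moderate deviations each has probability $m^{-1/2+o(1)}$. So one of them occurs with probability tending to one. Since $|(\Phi_2x)_i|\le Lt$ on $\TT_f$, that row excludes every nonzero null vector, and the procedures succeed.

(c) Let $n=1$, $f=|\cdot|$, $x^\star=1$, and $g=\|\cdot\|_1$. Let $m$ be even, let $v^\star$ have $m/2$ nonzero entries, and set $\sqrt m/\lambda=0.45m$. Then $\zeta(sA)\ge0.45ms$, $\omega(sB)\le0.4ms$, and $\beta=\sqrt m$. So $\Cp(\lambda')\ge m+0.1\sqrt m$ for all $\lambda'\le\lambda$. But $\sigma_A(a)+\sigma_B(-\Phi a)\ge|a|(0.05m-O_{\P}(\sqrt m))$, so the procedure succeeds.

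(d) Let $k=\lceil\sqrt m\rceil$, $n=\lceil me^{10k}\rceil$, $f=\|\cdot\|_1$, $x^\star=0$, and $g=\|\cdot\|$. Let $v^\star$ have $k$ entries equal to $k^{-1/2}$ and the rest zero, so that $B=\{v^\star\}$. Set $\sqrt m/\lambda=2\sqrt k$. For large $m$,
\[
\zeta^2(2A)\ge n\,\P\{|g_1|\ge4\sqrt k+1\}-1\ge m .
\]
So $\Cp(\lambda')\ge m+2\sqrt m$ on $[\lambda/2,\lambda]$. But $\|\Phi^Tv^\star\|_\infty\le\sqrt k$, so the procedure always succeeds.

(e) Let $m$ be even, $n=m^4$, $f=\|\cdot\|_\infty$, $x^\star=0$, $g=\|\cdot\|$, and $v^\star=u$ as in (b). Then $A$ is an $\ell_1$ ball. Choose $\lambda$ so that its radius is $R=n\sqrt{2/\pi}\,(1-1/(8m))$. We have
\[
\Cp(\lambda)-m=2\zeta(A)\ge2(\E\|\vg\|_1-R)/\sqrt n\ge m/6 .
\]
By Stirling's formula, $\E|(\Phi^Tu)_j|=\sqrt m\binom m{m/2}2^{-m}=\sqrt{2/\pi}\,(1-1/(4m)+O(m^{-2}))$. Chebyshev's inequality gives $\|\Phi^Tu\|_1<R$ with probability tending to one, and then the procedure succeeds.
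\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
\textbf{Step 1: Obtain a Euclidean margin.} Return to Appendix \ref{app:hit}, now with $p\le Dm$. By Lemma \ref{lem:lower} and a union bound, except with probability $Ce^{-\eta^2m/2}$, all $u\in\mathcal U$ satisfy
\[
\sigma_T(\Psi u)\ge\tau\E\sigma_T\Big(\sum_ju_j\vr_j\Big)-C\eta\sqrt m\|u\|\ge\Big(\frac\tau2\E\sigma_T(\vr)-C\eta\sqrt m\Big)\|u\|.
\]
The second inequality is Jensen's. It uses that the coordinates of $\sum_ju_j\vr_j$ are independent and symmetric, with absolute mean at least $\|u\|/2$.

Truncating $\vh$ at level $L$ and using the contraction principle gives $w\le L\E\sigma_T(\vr)+\sqrt{3p}/L$. Taking $L=2\sqrt{3p}/w$ yields $\E\sigma_T(\vr)\ge w^2/(7\sqrt p)$. If $\eta$ is small in terms of $\kappa,\epsilon,D$, it follows that $\sigma_T(\Psi u)\ge\gamma_1\sqrt m\|u\|$, where $\gamma_1=\tau\epsilon^2/(112\sqrt D)$.

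Since $\|u\|\ge\|a\|-2$, the right side of \eqref{final} is at least $\gamma_1\sqrt m(\|a\|-2)-3\sqrt m/\epsilon$. Use this bound for large $\|a\|$ and \eqref{margin} otherwise. By homogeneity,
\begin{equation}\label{robust}
\sigma_{K\cap\B}(\Psi a)+\sigma_Q(a)\ge\gamma_2\sqrt m\|a\|\qquad\text{for all }a,
\end{equation}
where $\gamma_2>0$ depends only on $\epsilon$, $D$, and a lower bound for $\tau$.

\textbf{Step 2: Truncate.} Obtain $\Phi'$ by truncating the entries of $\Phi$ at a large level $L$, then centering and rescaling them. It is admissible for some $\kappa(L)$. Its value of $\tau$ is bounded below independently of $L$, and $\max_{i,j}\E|\Phi_{ij}-\Phi'_{ij}|^4\to0$ as $L\to\infty$, uniformly in $m$.

Lata{\l}a's theorem \cite{Latala} gives $\E\|Z\|\le C_0(\sqrt m+\sqrt n)\max_{i,j}(\E Z_{ij}^4)^{1/4}$ for independent centered entries, with $C_0$ absolute. Hence $\E\|\Phi-\Phi'\|/\sqrt m\to0$ as $L\to\infty$, uniformly in $m$.

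The proofs of Theorems \ref{thm:con} and \ref{thm:pen} use the matrix only through \eqref{hit} or \eqref{degenerate}. For fixed $L$, the relevant inequality \eqref{robust} or \eqref{degenerate} holds for $\Phi'$ with probability tending to one. Its sign survives any perturbation of norm $\gamma_3\sqrt m$, where $\gamma_3>0$ does not depend on $L$. Let $m\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Auxiliary Lemmas}
\begin{lemma}\label{lem:lower}
Let $X$ be an admissible array, let $0<\tau\le\frac12\min_j\E|X_j|$, and let $\phi$ be convex and $L$-Lipschitz. Then $\P\{\phi(X)<\E\phi(\tau\vr)-CL\sqrt t\}\le Ce^{-t}$ for $t\ge0$.
\end{lemma}
\begin{proof}
Independently for each $j$, generate a sign $\chi_j$ with
\[
\E[\chi_j\mid X_j]=\tau(\operatorname{sgn}X_j-\E\operatorname{sgn}X_j)/\E|X_j|\in[-1,1].
\]
Then $\E\chi_j=0$ and $\E\chi_jX_j=\tau$, so $\E[X_j\mid\chi_j]=\tau\chi_j$. Given $\vr$, the entries of $X-\tau\vr$ are thus independent and centered. They are sub-Gaussian, since $\E[e^{X_j^2/\kappa^2}\mid\chi_j]\le4$. For a subgradient $v$ of $\phi$ at $\tau\vr$, we have $\|v\|\le L$ and $\phi(X)\ge\phi(\tau\vr)+\langle v,X-\tau\vr\rangle$. Apply Fact \ref{f:conc} to the first term, and the conditional sub-Gaussian tail bound to the second.
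\end{proof}

\begin{lemma}\label{lem:exchange}
Let $\phi(s,\vg)$ be continuous and convex in $s$ on a closed interval, and $1$-Lipschitz in $\vg$. Then $\E\inf_s\phi\ge\inf_s\E\phi-22$.
\end{lemma}
\begin{proof}
By monotone convergence we may take the interval to be compact. Normalize so that $\min_s\E\phi=0$, attained at $s_0$. Let $J=\{s:\E\phi\le8\}$, with midpoint $s_1$. By Chebyshev's inequality, with probability at least $3/4$ we have $|\phi-\E\phi|<4$ at $s_0$, at $s_1$, and at both ends of $J$.

On this event $\phi(s_0)<4$, while $\phi>4$ at any end of $J$ that is interior to the interval. So $\phi$ attains its minimum on $J$. On $J$ we have $\phi\le12$, and therefore $\phi(s)\ge2\phi(s_1)-\phi(2s_1-s)\ge-20$. Since $\min_s\phi$ has variance at most $1$, its mean is at least $-22$.
\end{proof}

\end{document}
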